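\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Two Environments Suffice for Invariant Representation Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study prediction from several environments when the causal features are hidden in the covariates by an unknown nonlinear map. Invariant risk minimization (IRM) seeks a representation on which the regression function is the same in every environment. Its authors left two questions open: whether a nonlinear ``general position'' condition validates the method and holds almost everywhere, and when two environments are enough. We answer both. Take any two environments with densities bounded above and below, and give the spurious mechanism of one of them an arbitrarily small random shift of prescribed finite smoothness. With probability one, every sufficiently smooth representation that admits a common Lipschitz regression function depends on the causal features alone. No parametric form is imposed on the representation, the mixing map or the distributions. For finite-dimensional classes, such as smooth neural networks, the shift can be infinitely differentiable. Some gap in smoothness is necessary: if the representations may be as rough as the environments, then IRM fails with any finite number of environments. We also prove that a regularized least squares estimator attains the causal risk on unseen environments at a polynomial rate. The same argument shows that an independent binary instrument generically identifies a smooth structural function of any number of endogenous regressors.
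\end{abstract}

\noindent\textbf{Keywords}: Invariant Risk Minimization, Multiple Environments, Representation Learning, General Position, Prevalence, Instrumental Variables.

\section{Introduction}

The thought that a relation is a law only if it survives a change of circumstances is an old one. Haavelmo (1944) called such relations autonomous. Peters et al.\ (2016) turned the thought into a method: collect data under several conditions, and look for sets of covariates on which the regression of the response does not change. The method presupposes that the causes are among the columns of the data matrix.

For images, text and sensor data they are not. Causes and incidental features are mixed in every coordinate, and a model must build its features before it can choose among them. Arjovsky et al.\ (2019) proposed to apply the invariance principle to learned features. The finite list of candidate subsets then becomes a continuum of candidate representations.

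Imagine chest radiographs from two hospitals. The state of the lungs determines the diagnosis in the same way in both. The posture of the patient is informative too, because sicker patients are imaged differently, and the hospitals differ in how they do this. A network that uses posture in the way that suits one hospital will be caught by the other. But a network has many parameters, and it may find a subtler function of posture on which the hospitals happen to agree. If each hospital removes one degree of freedom, we need more hospitals than parameters. This paper shows that a second hospital, used properly, removes infinitely many.

\subsection{The Problem under Study}

In environment $e$ we observe covariates $X$ and a response $Y$ with
\begin{equation}\label{eq:model}
X=G(Z,W),\qquad \E^{(e)}[Y\mid Z]=m^*(Z).
\end{equation}
The causal features $Z$ and the spurious features $W$ are latent. The maps $G$ and $m^*$ are unknown and common to all environments. The law of $Z$, and the law of $W$ given $(Z,Y)$, may both change with $e$.

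A representation $\Phi$ and a head $g$ form an \emph{invariant pair} if
\begin{equation}\label{eq:inv}
\E^{(e)}[Y\mid \Phi(X)]=g(\Phi(X))\qquad\text{for every training environment } e .
\end{equation}
IRM returns the invariant pair of least training risk. It recovers $m^*$ provided that no representation depending on $W$ satisfies \eqref{eq:inv} by coincidence.

Arjovsky et al.\ (2019) exclude such coincidences in the linear case. For a representation of rank $r$ on $\R^d$, they need more than $d-r+d/r$ environments in ``linear general position'', and they show that this condition holds almost everywhere. In Section 4 of their paper they report that they could not formulate a nonlinear general position condition and prove that it holds almost everywhere. They also observe that two environments often suffice in experiments, and they ask which problems allow this. These are the questions we address.

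\subsection{Related Works}

Much of the later theory is negative. In a Gaussian model, Rosenfeld et al.\ (2021) show that linear IRM needs more environments than there are spurious features. They also construct nonlinear spurious predictors whose penalty is exponentially small. Kamath et al.\ (2021) show that the scalar penalty used in practice can miss invariance altogether. They obtain generic guarantees for the full constraint when the features are discrete and the environments form an analytic family. That is the closest earlier result of the ``almost every'' type known to us.

With linear mixing, fewer environments are known to suffice in Gaussian models. Chen et al.\ (2022) use logarithmically many environments with randomly perturbed covariances, and Wang et al.\ (2022) use a constant number. Both require the invariant features to have the same law in all environments. Wald et al.\ (2021) use calibration across a number of environments linear in the spurious dimension. Zhou et al.\ (2026) and Gu, Liao and Cai (2026) give estimation rates for invariant subspaces and latent factors.

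With nonlinear mixing, the available results recover the latent variables under structural assumptions, from a number of environments that grows with the latent dimension (Lu et al., 2022; Kong et al., 2022). The count has recently been made logarithmic for suitable interventions (arXiv:2612.07642).

A constant number of environments is known to suffice when the relevant variables are observed. Fan, Fang, Gu and Zhang (2024) introduce environment invariant linear least squares (EILLS), which can select the causal covariates of a linear model from two environments. Gu et al.\ (2025) extend this to nonparametric variable selection with adversarial test functions. Montagna and Locatello (2026) identify a nonlinear causal graph on observed variables from three environments. The selection methods search over finitely many subsets, and none of these works learns a representation.

\subsection{New Contributions and Comparison with Predecessors}

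The results above leave the following question.
\begin{center}
\emph{Can two generic environments rule out every spurious nonlinear representation?}
\end{center}
We show that they can, provided the representations are sufficiently smoother than the shift between the environments. Let $d$ be the dimension of $(Z,W)$.

\begin{itemize}
\item After a random shift with smoothness index $\alpha$, two environments almost surely rule out all spurious representations of class $C^\beta$ with $\beta\ge 4d(\alpha+d+1)$. The violation of invariance is at least a power of the dependence on $W$ (Theorem \ref{thm:margin} and Corollary \ref{cor:two}).
\item When the environments are themselves of class $C^\beta$ and satisfy a mild independence condition, no finite number of them suffices. Some spurious $C^\beta$ predictor is exactly invariant and beats $m^*$ in every training environment (Theorem \ref{thm:neg}).
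\item For the original scalar penalty and a class with $k$ parameters, $k+1$ generic environments suffice. This makes rigorous the count of degrees of freedom suggested by Arjovsky et al.\ (Proposition \ref{prop:scalar}).
\item A regularized least squares estimator, trained on two environments, approaches the causal risk uniformly over unseen spurious mechanisms. For a fixed latent dimension, its sample size is polynomial in the number of parameters (Theorem \ref{thm:rate}).
\end{itemize}
To our knowledge, these are the first guarantees for IRM with nonparametric mixing and a number of environments independent of the dimension.

The guiding idea comes from EILLS. There, a regularizer tests the residual against the selected variables in each environment. It over-identifies every wrong candidate, while a pooled squared loss prevents the selection from being too small. The analysis weighs what a spurious variable gains in pooled loss against the disagreement it creates between environments. Over-identification by nonlinear features goes back to Fan and Liao (2014). We keep this division of labor. The new step is to show that over-identification survives the passage from finitely many subsets to an infinite-dimensional class. The form of that step, a small-ball bound combined with a covering argument, is familiar from the theory of prevalent embeddings (Sauer et al., 1991; Hunt et al., 1992).

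\section{Setup and Background}

\subsection{Multi-Environment Representation Learning}

The latent vector $U=(Z,W)$ takes values in $\cU=[0,1]^d$, where $W\in[0,1]^q$ and $1\le q<d$. In environment $e$ it has density $p^{(e)}$, and we write $m^{(e)}(u)=\E^{(e)}[Y\mid U=u]$. The learner has a class $\cF$ of maps from the covariate space to $\R^r$, and a class $\cG$ of heads. In the analysis we identify $\Phi$ with $\Phi\circ G$, a function on $\cU$. The dimension of $X$ therefore plays no role.

\begin{definition}[Spuriousness]
The spuriousness of $\Phi$ is $s(\Phi)=\max_{k\le r,\,l\le q}\sup_{u\in\cU}|\partial_l\Phi_k(u)|$, where $\partial_l=\partial/\partial w_l$. We call $\Phi$ \emph{spurious} if $s(\Phi)>0$. Otherwise $\Phi$ is a function of $Z$.
\end{definition}

\begin{definition}[Nonlinear General Position]
The training environments are in \emph{general position} for $(\cF,\cG)$ if no pair $(\Phi,g)\in\cF\times\cG$ with $\Phi$ spurious satisfies \eqref{eq:inv}.
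\end{definition}

This is the analogue of the identification condition of EILLS. Our task is to prove that it holds almost everywhere.

\subsection{Notations}

Lipschitz constants on $\R^r$ refer to the maximum norm. We write $\Psi$ for the class of $1$-Lipschitz functions from $\R^r$ to $[-1,1]$. The covering number $N(\eta)$ is the least number of supremum norm balls of radius $\eta$ needed to cover $\cF$. For a function $f$ on $\cU$, let $\|f\|^2=\sum_{e=1}^2\E^{(e)}[f(U)^2]$. Integrals without a stated domain are Lebesgue integrals over $\cU$, and $a\wedge b=\min(a,b)$.

We use two classical entropy bounds (van der Vaart and Wellner, 1996, Theorem 2.7.1). In the supremum norm, a ball of $C^\beta([0,1]^d)$ has log covering number $O(\eta^{-d/\beta})$. A class of uniformly bounded and uniformly Lipschitz functions on a cube in $\R^r$ has log covering number $O(\eta^{-r})$.

\subsection{An Example: A Random Shift of the Spurious Mechanism}\label{sec:shift}

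There is no Lebesgue measure on the space of environments. We follow Hunt et al.\ (1992) and say that a property holds almost everywhere if, from \emph{every} starting point, it holds almost surely after a fixed random perturbation.

Fix a smooth function $\vartheta\ge0$ with compact support in $(0,1)^d$, such that $|\partial_l\vartheta|\le1$ for all $l$ and $c_\vartheta=\int\vartheta>0$. Note that $c_\vartheta\le1$. For a dyadic cube $Q=2^{-j}(\mathbf{k}+[0,1]^d)\subseteq\cU$ of level $j\ge1$, and for $l\le q$, put $\varphi_{Q,l}(u)=(\partial_l\vartheta)(2^ju-\mathbf{k})$. Given a summable sequence $a_j\in(0,1]$, define
\begin{equation}\label{eq:xi}
\xi=\sum_{j\ge1}a_j\sum_{Q\text{ of level }j}\ \sum_{l=1}^q\epsilon_{Q,l}\,\varphi_{Q,l},
\qquad \epsilon_{Q,l}\ \text{i.i.d.\ uniform on }[-1,1].
\end{equation}
Then $\|\xi\|_\infty\le q\sum_ja_j$, and $\int\xi(z,w)\,dw=0$ for every $z$. Unless stated otherwise, $a_j=\sigma2^{-\alpha j}$ with $\alpha>0$ and $\sigma\in(0,1]$. In this case $\xi$ has continuous derivatives of every order below $\alpha$.

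To \emph{shift} environment $e$ is to keep $p^{(e)}$ and replace $m^{(e)}$ by $m^{(e)}+\xi/p^{(e)}$. We suppose that $\sup|m^{(e)}|<1$ and that $\sigma$ is small enough for the new regression function to take values in $[-1,1]$. The shifted environment is any law with $|Y|\le1$ that has this density and this regression function. Writing $\E_0^{(e)}$ for expectation before the shift, we have for every bounded $v$
\begin{equation}\label{eq:shift}
\E^{(e)}[Yv(U)]=\E_0^{(e)}[Yv(U)]+\int\xi v,\qquad \E^{(e)}[v(U)]=\E_0^{(e)}[v(U)].
\end{equation}
Since $\xi$ integrates to zero in $w$, the shift preserves \eqref{eq:model}. If $Y\in\{-1,1\}$, it leaves the whole law of $(Z,Y)$ unchanged. It is then a soft intervention on the mechanism that generates $W$ from $(Z,Y)$.

\section{Methodology}\label{sec:method}

\subsection{Focused Invariance Regularizer}

EILLS tests the residual only against the variables that the model has selected. For a learned representation, the corresponding tests are the functions of $\Phi$. We set
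\begin{equation}\label{eq:J}
\sJ^{(e)}(\Phi,g)=\sup_{\psi\in\Psi}\Big|\E^{(e)}\big[\{Y-g(\Phi)\}\psi(\Phi)\big]\Big|,\qquad \sJ=\sJ^{(1)}+\sJ^{(2)} .
\end{equation}
Bounded Lipschitz functions determine finite signed measures, so $\sJ(\Phi,g)=0$ exactly when \eqref{eq:inv} holds. The first environment fixes the head. The second then imposes infinitely many further equations, one for each value of $\Phi$. By comparison, the scalar penalty of Arjovsky et al.\ imposes the single equation $\E^{(e)}[(Y-f)f]=0$ on the predictor $f$ in each environment.

\subsection{Our Approach}

Let $\sR(f)=\sum_{e=1}^2\E^{(e)}[(Y-f)^2]$ be the pooled risk. The population objective is
\begin{equation}\label{eq:Q}
\sQ_\gamma(\Phi,g)=\sR(g\circ\Phi)+\gamma\,\sJ(\Phi,g).
\end{equation}
Given $n$ independent observations from each environment, let $\hat\sQ_\gamma$ be obtained by replacing expectations with sample means. The estimator is $\hat f=\hat g\circ\hat\Phi$, where $(\hat\Phi,\hat g)$ minimizes $\hat\sQ_\gamma$ over $\cF\times\cG$ up to an error of $1/n$. The regularizer removes the dependence on $W$. Among the functions of $Z$ that remain, the pooled risk singles out $m^*$.

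\section{Theory}

We use the following conditions. Put
\[
D=\alpha+d+1,\qquad A=10D+2 .
\]

\begin{condition}[Environments]\label{c1}
In each environment \eqref{eq:model} holds, $|Y|\le1$, and $\kappa^{-1}\le p^{(e)}\le\kappa$. There are two environments. The first is arbitrary. The second is obtained from an arbitrary one by the shift of Section \ref{sec:shift}.
\end{condition}

\begin{condition}[Representations and Heads]\label{c2}
For some $L\ge1$, each coordinate of each $\Phi\in\cF$ is $C^2$ on $\cU$, with all partial derivatives of orders $0$, $1$ and $2$ bounded by $L$. Each $g\in\cG$ is an $L$-Lipschitz map from $\R^r$ to $[-1,1]$.
\end{condition}

\begin{condition}[Entropy]\label{c3}
For some $K\ge1$ and all $\eta\in(0,1]$, we have $\log N(\eta)\le K\eta^{-1/(4D)}$.
\end{condition}

\begin{condition}[Realizability]\label{c4}
There is $(\Phi^*,g^*)\in\cF\times\cG$ with $s(\Phi^*)=0$ and $g^*\circ\Phi^*=m^*$.
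\end{condition}

Condition \ref{c3} holds for balls of $C^\beta$ with $\beta\ge4dD$. It also holds, with $K=O(k)$, for a class that depends in a Lipschitz way on a parameter in $[0,1]^k$. Below, $c_1,C_1,C_2$ denote positive constants that depend only on $(d,r,\alpha,\sigma,\kappa,L,\vartheta)$.

\subsection{Spurious Invariant Predictors and the Need for a Smoothness Gap}

We begin by showing that the class of representations must be restricted. Near any point where $\nabla m^*\ne0$, the causal coordinates can be chosen so that $m^*(z)=z_1$. We write $u=(t,v)$ with $t=z_1$.

\begin{theorem}[Failure with Any Number of Environments]\label{thm:neg}
Let $\beta\in\{1,2,\ldots,\infty\}$ and $m^*\in C^\beta$. Consider $E$ environments that satisfy \eqref{eq:model} and $|Y|\le1$. Suppose that on an open box $I\times\cV\subseteq\cU$ we have $m^*=t$, and that all $p^{(e)}$ and $m^{(e)}$ are $C^\beta$ there. Suppose also that for some $t_0\in I$ the $2E$ functions
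\[
p^{(e)}(t_0,\cdot),\qquad (m^{(e)}p^{(e)})(t_0,\cdot),\qquad e=1,\ldots,E,
\]
are linearly independent on $\cV$. Then there is a spurious $f\in C^\beta(\cU)$ such that, for every $e$,
\[
\E^{(e)}[Y\mid f(U)]=f(U)\qquad\text{and}\qquad\E^{(e)}[(Y-f)^2]<\E^{(e)}[(Y-m^*)^2].
\]
\end{theorem}

The independence hypothesis is mild. It is an open condition. It can also be arranged by adding to $p^{(e)}$ and $m^{(e)}p^{(e)}$ small smooth functions that integrate to zero in $w$, which preserves \eqref{eq:model}. If $G$ is a smooth embedding, then $f$ is a $C^\beta$ function of $X$, and IRM prefers it to $m^*$. Unlike the nonlinear example of Rosenfeld et al.\ (2021), this predictor is exactly invariant.

\subsection{General Position Holds Almost Everywhere}

The next theorem is our main result.

\begin{theorem}[General Position with a Margin]\label{thm:margin}
Assume Conditions \ref{c1}--\ref{c3}, and let $t\ge1$. With probability at least $1-e^{-t}$ over the shift,
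\begin{equation}\label{eq:margin}
\sJ(\Phi,g)\ \ge\ c_*\,\{s(\Phi)\wedge1\}^{A}\quad\text{for all }(\Phi,g)\in\cF\times\cG,\qquad\text{where } c_*=\frac{c_1}{(K^2+t)^{2D}} .
\end{equation}
\end{theorem}

\begin{corollary}[Two Environments Suffice]\label{cor:two}
Assume Condition \ref{c1}, and let the heads range over all Lipschitz functions. In each of the following cases, the two environments are in general position with probability one.
\begin{enumerate}
\item[(a)] The shift has $a_j=\sigma2^{-\alpha j}$, and $\cF$ contains all $\Phi$, of any output dimension, such that $\Phi\circ G\in C^\beta$. Here $\beta\ge4d(\alpha+d+1)$ is an integer.
\item[(b)] The shift has $a_j=\sigma\exp(-2^{j/2})$, so that $\xi\in C^\infty$. The class is $\cF=\{\Phi_\theta:\theta\in\R^k\}$, where $k$ is arbitrary and $(\theta,u)\mapsto\Phi_\theta(G(u))$ is $C^2$.
\end{enumerate}
If Condition \ref{c4} also holds, then every solution of IRM satisfies $g\circ\Phi=m^*$ almost everywhere.
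\end{corollary}

\begin{remark}[Interpretation of the Count]
At resolution $h$, a spurious representation separates about $1/h$ cubes lying along some direction $w_l$. Each cube carries its own random coefficient, so invariance requires about $1/h$ independent coincidences. At the precision these equations demand, the class has only $\exp\{O(h^{-1/2})\}$ distinguishable members.
\end{remark}

\begin{remark}[Both Environments Are Needed]
Suppose that $G$ is a smooth embedding, that $\alpha>1$, and that the unshifted $p^{(e)}$ and $m^{(e)}$ are Lipschitz. Then the regression function of each environment is Lipschitz, after the shift as well. In either environment alone, the representation $\Phi(X)=U$ satisfies \eqref{eq:inv}, and IRM reduces to ordinary least squares. The corollary also does not conflict with the Gaussian lower bound of Rosenfeld et al.\ (2021), since it allows an exceptional set of environments.
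\end{remark}

For the scalar penalty, each environment removes one degree of freedom.

\begin{proposition}[General Position for the Scalar Penalty]\label{prop:scalar}
Let $\{f_\theta:\theta\in[0,1]^k\}$ be real-valued predictors that obey the derivative bounds of Condition \ref{c2}, with $\|f_\theta-f_{\theta'}\|_\infty\le L\|\theta-\theta'\|_\infty$. Take $E\ge k+1$ environments that satisfy \eqref{eq:model} and the bounds in Condition \ref{c1}, and shift them independently. With probability one, no spurious $f_\theta$ satisfies $\E^{(e)}[(Y-f_\theta)f_\theta]=0$ for all $e$.
\end{proposition}

\subsection{Growth of the Population Loss}

A representation of spuriousness $s$ gains at most $O(s)$ in pooled risk. By \eqref{eq:margin} it pays at least a power of $s$ in the regularizer. Weighing the two gives the following.

\begin{theorem}[Growth around the Causal Predictor]\label{thm:pop}
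Assume Conditions \ref{c1}, \ref{c2} and \ref{c4}, and suppose that \eqref{eq:margin} holds. For all $\gamma>0$ and all $(\Phi,g)\in\cF\times\cG$,
\[
\sQ_\gamma(\Phi,g)-\sQ_\gamma(\Phi^*,g^*)\ \ge\ \|g\circ\Phi-m^*\|^2+\{s(\Phi)\wedge1\}-C_1(\gamma c_*)^{-1/(A-1)} .
\]
\end{theorem}

In EILLS the corresponding comparison involves finitely many supports, so a finite $\gamma$ removes the bias entirely. Here $s(\Phi)$ can be arbitrarily small, and we let $\gamma$ grow with $n$.

\subsection{Statistical Analysis of the Estimator}

Let $\mathcal{T}$ be the set of all laws of $(U,Y)$ on $\cU\times[-1,1]$ such that $\E[Y\mid Z]=m^*(Z)$ and $Z$ has a density bounded by $\kappa$. The conditional law of $W$ is unrestricted. It may be singular or adversarial. Define the worst-case excess risk
\[
\sR_{\mathtt{oos}}(f)=\sup_{\mu\in\mathcal{T}}\Big\{\E_\mu[(Y-f)^2]-\E_\mu[(Y-m^*)^2]\Big\}.
\]

\begin{theorem}[Non-asymptotic Out-of-Distribution Bound]\label{thm:rate}
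Assume Conditions \ref{c1}--\ref{c4}. Let $t\ge1$ and $\gamma=n^{(A-1)/\{(r+2)A\}}$. With probability at least $1-2e^{-t}$ over the shift and the data,
\[
\sR_{\mathtt{oos}}(\hat f)+\{s(\hat\Phi)\wedge1\}\ \le\ C_2\sqrt{K+t}\;n^{-1/\{(r+2)A\}} .
\]
\end{theorem}

Consider a class with $k$ parameters, and hold $t$ and the quantities that determine $C_2$ fixed. Then excess risk $\varepsilon$ is reached with two environments and $n=(k/\varepsilon)^{O(r(\alpha+d))}$ observations from each.

\section{An Illustration by a Binary Instrument}

The argument also applies to hidden confounding. Let
\begin{equation}\label{eq:iv}
Y=f^*(X)+\varepsilon,\qquad (\varepsilon,X)\in[0,1]\times[0,1]^q ,
\end{equation}
where $\varepsilon$ and $X$ may be dependent. Suppose that $\varepsilon$ has the same law in two environments. The environment is then a binary instrument independent of $\varepsilon$.

Mean independence from a binary instrument gives only two equations for $f^*$. Dunker et al.\ (2014) and Saengkyongam et al.\ (2022) propose to exploit full independence. Identification with discrete instruments is known under monotonicity restrictions on the first stage (Torgovitsky, 2015; D'Haultf\oe uille and F\'evrier, 2015), and generically for discrete regressors (Loh, 2023). Andrews (2017) proves generic completeness for continuous instruments. The next result allows any number of continuous regressors and imposes no first-stage model.

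Take $z=\varepsilon$, $w=X$ and $d=q+1$. Replace the density $p^{(2)}\ge\kappa^{-1}$ of $(\varepsilon,X)$ in the second environment by $p^{(2)}+\xi$, with $\sigma$ small enough for this to be positive. The law of $\varepsilon$ does not change, so the instrument remains valid.

\begin{theorem}[Generic Identification with a Binary Instrument]\label{thm:iv}
Let $\beta\ge4d(\alpha+d+1)$ be an integer and $f^*\in C^\beta$. With probability one, the only $f\in C^\beta([0,1]^q)$ for which $Y-f(X)$ has the same law in both environments are the functions $f^*+\text{constant}$.
\end{theorem}

\section{Discussion}

The number of environments that IRM needs is not governed by the dimension or by the number of parameters. It depends on how rich the representations are relative to the shift. Two generic environments suffice when the representations are much smoother than the shift. No finite number suffices when they may be equally rough. Two questions remain.

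\subsection{The Critical Smoothness}

For environments of smoothness about $\alpha$, we have failure when $\beta\le\alpha$ and success when $\beta\ge4d(\alpha+d+1)$. We have not located the threshold within this range. Our positive results also require a Lipschitz head. We do not treat heads that are merely measurable.

\subsection{Sample Size and Computation}

The exponent in Theorem \ref{thm:rate} deteriorates with the latent dimension, and we do not claim that it is optimal. The theorem shows that observations can replace environments, but the exchange may be expensive. We also give no efficient algorithm for minimizing \eqref{eq:Q}.

\appendix
\section*{Supplemental Material}

Appendix \ref{app:pop} proves the population-level results. Appendix \ref{app:finite} proves the finite-sample bound.

\section{Proofs for Population-level Results}\label{app:pop}

\subsection{Proof of Theorem \ref{thm:neg}}

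The idea is to bend the level sets of $m^*$ inside the box, while controlling the probability and the response mass below each level.

\medskip\noindent\textsc{Step 1. Prescribing the masses.}
List the functions $p^{(e)}$ and $m^{(e)}p^{(e)}$ as $H_1,\ldots,H_{2E}$. By linear independence, there are $\chi_1,\ldots,\chi_{2E}\in C_c^\infty(\cV)$ with $\int_\cV H_k(t_0,v)\chi_i(v)\,dv=\mathbf{1}\{i=k\}$. For $t$ near $t_0$ and small $c\in\R^{2E}$, define
\[
\Lambda_k(t,c)=\int_\cV\int_t^{t+\sum_ic_i\chi_i(v)}H_k(t',v)\,dt'\,dv,\qquad k=1,\ldots,2E .
\]
The map $\Lambda$ is $C^\beta$. It satisfies $\Lambda(t,0)=0$, and $\partial_c\Lambda(t_0,0)$ is the identity matrix. By the implicit function theorem, there is a $C^\beta$ map $c(t,b)$, defined near $(t_0,0)$, with $\Lambda(t,c(t,b))=b$ and $c(t,0)=0$.

Take a smooth $\omega\ge0$, not identically zero, supported in a small neighborhood of $t_0$. Let $b(t)\in\R^{2E}$ have the entry $\omega'(t)$ in each position that corresponds to some $p^{(e)}$. Let it have the entry $t\omega'(t)-\omega(t)$ in each position that corresponds to some $m^{(e)}p^{(e)}$. For small $\lambda>0$, put
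\[
\zeta(t,v)=t+\sum_ic_i(t,\lambda b(t))\,\chi_i(v),
\]
where the sum is zero for $t$ outside the support of $\omega$. Then $\zeta=t$ outside a compact subset of $I\times\cV$. Also $\partial_t\zeta>0$ once $\lambda$ is small enough. Define $f$ on the box by $f(\zeta(t,v),v)=t$, and let $f=m^*$ elsewhere. By the inverse function theorem, $f\in C^\beta(\cU)$.

\medskip\noindent\textsc{Step 2. Invariance and risk.}
For $t\in I$, the set $\{f\le t\}$ is obtained from $\{m^*\le t\}$ by moving its boundary inside the box from $t$ to $\zeta(t,v)$. For $t\notin I$, the two sets coincide. Hence, for all $t$ and $e$,
\begin{align*}
\PP^{(e)}(f\le t)&=\PP^{(e)}(m^*\le t)+\lambda\omega'(t),\\
\E^{(e)}[Y\mathbf{1}\{f\le t\}]&=\E^{(e)}[Y\mathbf{1}\{m^*\le t\}]+\lambda\{t\omega'(t)-\omega(t)\}.
\end{align*}
The two corrections have derivatives $\lambda\omega''(t)$ and $\lambda t\omega''(t)$. Since $\E^{(e)}[Y\mid m^*]=m^*$, it follows that $\E^{(e)}[Yv(f)]=\E^{(e)}[fv(f)]$ for every bounded $v$. That is, $\E^{(e)}[Y\mid f]=f$.

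A predictor with this property has risk $\E^{(e)}[Y^2]-\E^{(e)}[f^2]$. Moreover,
\[
\E^{(e)}[f^2]-\E^{(e)}[(m^*)^2]=\lambda\int_\R t^2\omega''(t)\,dt=2\lambda\int_\R\omega(t)\,dt>0 .
\]
So $f$ has smaller risk than $m^*$ in every environment. No function of $Z$ can achieve this, and therefore $f$ is spurious. \qed

\subsection{Technical Lemmas}

Both lemmas hold for any summable sequence $a_j\in(0,1]$. For $\delta\in(0,1]$ and $j\ge1$, write
\begin{equation}\label{eq:par}
h=2^{-j},\qquad M=\frac{\delta^2}{20d^2L^2h},\qquad \tau=\frac{c_\vartheta a_j\delta h^{d+1}}{4},\qquad \eta=\frac{\tau^2}{64\kappa^2L}.
\end{equation}
Note that $\tau\le1$.

\begin{lemma}[Small-Ball Bound for One Representation]\label{lem:ball}
Let $\Phi$ obey the derivative bounds of Condition \ref{c2}, with $s(\Phi)\ge\delta$, and suppose that $M\ge1$. Then there are non-random $\psi_1,\ldots,\psi_m\in\Psi$ such that, for all non-random $b_1,\ldots,b_m\in\R$,
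\[
\PP\Big(\max_{i\le m}\Big|b_i+\int\xi\,\psi_i(\Phi)\Big|\le\tau\Big)\le2^{-M}.
\]
\end{lemma}

\begin{proof}
\textsc{Step 1. Cubes with disjoint images.}
Choose $F=\pm\Phi_k$, an index $l$ and a point $u_0$ such that $\partial_lF(u_0)\ge\delta$. Put $\rho=\delta/(2dL)$ and $B=\{u\in\cU:\|u-u_0\|_\infty\le\rho\}$. The bound on second derivatives gives $\partial_lF\ge\delta/2$ on $B$.

Every side of $B$ has length at least $\rho$, and $M\ge1$ implies $h\le\rho/10$. So every side contains at least $\rho/h-2\ge\rho/(2h)$ consecutive dyadic intervals of length $h$. Take a column of at least $\rho/(2h)$ consecutive cubes of level $j$ in $B$, running in the direction $w_l$. Keep every $T$-th cube, starting from the first, where $T=\lceil4dL/\delta\rceil\le5dL/\delta$. This leaves cubes $Q_1,\ldots,Q_m$ with $m\ge\rho/(2hT)\ge M$.

The oscillation of $F$ on each cube is at most $dLh$. Translating a point of $Q_i$ to the corresponding point of $Q_{i+1}$ raises $F$ by at least $Th\delta/2\ge2dLh$. Hence the intervals $F(Q_i)=[x_i,y_i]$ are disjoint.

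\medskip\noindent\textsc{Step 2. Test functions.}
Define $\psi_i$ by $\psi_i(\Phi)=\min\{\max(F,x_i),y_i\}-x_i$. It is a $1$-Lipschitz function of one coordinate of $\Phi$, bounded by $dLh\le1$. So $\psi_i\in\Psi$.

If $i'\ne i$, then $\psi_i(\Phi)$ is constant on $Q_{i'}$, and hence $\int\varphi_{Q_{i'},l}\,\psi_i(\Phi)=0$. On $Q_i=h(\mathbf{k}+[0,1]^d)$ we have $\psi_i(\Phi)=F-x_i$. Integration by parts gives
\begin{equation}\label{eq:coef}
\Big|\int\varphi_{Q_i,l}\,\psi_i(\Phi)\Big|=\Big|\int\varphi_{Q_i,l}\,F\Big|=h\int\vartheta(u/h-\mathbf{k})\,\partial_lF(u)\,du\ \ge\ \frac{c_\vartheta\delta h^{d+1}}{2}.
\end{equation}

\medskip\noindent\textsc{Step 3. Anti-concentration.}
Condition on all coefficients in \eqref{eq:xi} other than $\epsilon_{Q_1,l},\ldots,\epsilon_{Q_m,l}$. By Step 2,
\[
b_i+\int\xi\,\psi_i(\Phi)=\lambda_i\epsilon_{Q_i,l}+b_i',
\]
where $b_i'$ is fixed and $|\lambda_i|\ge2\tau$. These $m$ variables are conditionally independent. Each lies in $[-\tau,\tau]$ with conditional probability at most $\tau/|\lambda_i|\le1/2$.
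\end{proof}

The next lemma makes the bound uniform over $\cF\times\cG$. The class of heads is too large to be covered at the required precision. We avoid covering it, because the first environment nearly determines the head.

\begin{lemma}[Uniform Bound at One Scale]\label{lem:scale}
Assume Conditions \ref{c1} and \ref{c2}, and suppose that $M\ge1$. With probability at least $1-N(\eta)2^{-M}$, every $(\Phi,g)\in\cF\times\cG$ with $s(\Phi)\ge\delta$ satisfies $\sJ(\Phi,g)\ge\eta$.
\end{lemma}

\begin{proof}
Call $(\Phi,g)$ \emph{admissible} if $s(\Phi)\ge\delta$ and $\sJ^{(1)}(\Phi,g)<\eta$. Admissibility does not depend on $\xi$. It suffices to show that $\sJ^{(2)}\ge\eta$ for all admissible pairs.

\medskip\noindent\textsc{Step 1. Representatives.}
Cover $\cF$ by $N(\eta)$ balls of radius $\eta$. In each ball that contains the representation of some admissible pair, fix one such pair $(\Phi_0,g_0)$, and put $f_0=g_0\circ\Phi_0$. Apply Lemma \ref{lem:ball} to $\Phi_0$ with $b_i=\E_0^{(2)}[(Y-f_0)\psi_i(\Phi_0)]$. By \eqref{eq:shift} and a union bound, the following holds with probability at least $1-N(\eta)2^{-M}$. For every representative, there is $\psi\in\Psi$ with
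\begin{equation}\label{eq:rep}
\big|\E^{(2)}[(Y-f_0)\psi(\Phi_0)]\big|>\tau .
\end{equation}

\medskip\noindent\textsc{Step 2. The first environment pins down the predictor.}
Let $(\Phi,g)$ be admissible and let $f=g\circ\Phi$. Let $(\Phi_0,g_0)$ be the representative of a ball that contains $\Phi$, so that $\|\Phi-\Phi_0\|_\infty\le2\eta$. Put $\chi=g-g_0$. Then $\chi/(2L)\in\Psi$, and
\[
f-f_0=\chi(\Phi_0)+\{g(\Phi)-g(\Phi_0)\}=\chi(\Phi)+\{g_0(\Phi)-g_0(\Phi_0)\}.
\]
Each term in braces is at most $2L\eta$ in absolute value. We have
\[
\E^{(1)}[(f-f_0)^2]=\E^{(1)}[(Y-f_0)(f-f_0)]-\E^{(1)}[(Y-f)(f-f_0)].
\]
Use the first expression for $f-f_0$ in the first expectation, and the second expression in the second. Both pairs are admissible, and both residuals are bounded by $2$. So each expectation is at most $2L\eta+4L\eta$ in absolute value. Therefore $\E^{(1)}[(f-f_0)^2]\le12L\eta$. Since $p^{(2)}\le\kappa^2p^{(1)}$,
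\[
\E^{(2)}|f-f_0|\le\kappa\sqrt{12L\eta}=\sqrt{3/16}\;\tau .
\]

\medskip\noindent\textsc{Step 3. Conclusion.}
With $\psi$ as in \eqref{eq:rep},
\[
\big|\E^{(2)}[(Y-f)\psi(\Phi)]-\E^{(2)}[(Y-f_0)\psi(\Phi_0)]\big|\le\E^{(2)}|f-f_0|+4\eta\le\Big(\sqrt{3/16}+\frac1{16}\Big)\tau<\frac\tau2 .
\]
Hence $\sJ^{(2)}(\Phi,g)>\tau/2\ge\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:margin}}

With $a_j=\sigma h^\alpha$, definition \eqref{eq:par} gives $\eta=c_2\delta^2h^{2D}$, where $c_2=c_\vartheta^2\sigma^2/(1024\kappa^2L)$. For $i\ge0$, let $\delta=\delta_i=2^{-i}$, and choose $h=2^{-j}$ such that
\[
\frac{c\,\delta^5}{2(K^2+t)}<h\le\frac{c\,\delta^5}{K^2+t}.
\]
Here $c\in(0,1)$ is a small constant, fixed below.

Condition \ref{c3} and $D\ge1$ give $\log N(\eta)\le Kc_2^{-1/(4D)}\delta^{-1/2}h^{-1/2}$. Therefore
\[
\frac{\log N(\eta)}{M}\le20d^2L^2c_2^{-1/(4D)}\,Kh^{1/2}\delta^{-5/2}\le20d^2L^2c_2^{-1/(4D)}\sqrt c .
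\]
We also have
\[
M\ge\frac{(K^2+t)8^i}{20d^2L^2c}\ge\frac{t+i+1}{20d^2L^2c}.
\]
Fix $c$ so small that $\log N(\eta)\le M/4$ and $M\ge4(t+i+1)$. The failure probability in Lemma \ref{lem:scale} is then at most
\[
\exp(M/4-M\log2)\le e^{-M/4}\le e^{-t-i-1}.
\]
These probabilities sum over $i\ge0$ to less than $e^{-t}$.

Suppose that the conclusion of Lemma \ref{lem:scale} holds for every $i$. If $s(\Phi)=0$, there is nothing to prove. Otherwise choose $i$ with $\delta_i\le s(\Phi)\wedge1<2\delta_i$. Then
\[
\sJ(\Phi,g)\ge c_2\delta_i^2\Big\{\frac{c\,\delta_i^5}{2(K^2+t)}\Big\}^{2D}\ge\frac{c_1\{s(\Phi)\wedge1\}^{10D+2}}{(K^2+t)^{2D}},
\]
with $c_1=c_2(c/2)^{2D}2^{-A}$. \qed

\subsection{Proof of Corollary \ref{cor:two}}

Since $|Y|\le1$, the head of an invariant pair can be truncated to $[-1,1]$ without affecting \eqref{eq:inv}. We consider only such heads.

(a) Fix integers $L,r\ge1$. Let $\cF$ be the set of $\R^r$-valued maps whose derivatives up to order $\beta$ are bounded by $L$. Let $\cG$ be the set of all $L$-Lipschitz heads. Conditions \ref{c2} and \ref{c3} hold, because $d/\beta\le1/(4D)$. Letting $t\to\infty$ in Theorem \ref{thm:margin} shows that general position holds almost surely for this pair of classes. Now intersect over all $L$ and $r$.

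(b) The series \eqref{eq:xi} is $C^\infty$, because $\sum_ja_j2^{jm}<\infty$ for every $m$. Restrict $\theta$ to a compact cube. Condition \ref{c2} then holds for all large $L$, and $\log N(\eta)\le k\log(C/\eta)$ for some $C$. Fix such an $L$ and fix $\delta$. As $j\to\infty$, definition \eqref{eq:par} gives $\log(1/\eta)=O(2^{j/2})$, whereas $M$ is of order $2^j$. So $N(\eta)2^{-M}\to0$. By Lemma \ref{lem:scale}, almost surely no invariant pair in the restricted classes has $s(\Phi)\ge\delta$. Intersect over countably many cubes, integers $L$, and values of $\delta$ tending to zero.

For the last claim, note that $(\Phi^*,g^*)$ is invariant. Under general position, every invariant pair yields a function $f$ of $Z$. For such a function, $\sR(f)-\sR(m^*)=\|f-m^*\|^2$. \qed

\subsection{Proof of Proposition \ref{prop:scalar}}

Fix $\delta\in(0,1]$, and fix $j$ with $M\ge1$. Put $V_e(\theta)=\E^{(e)}[(Y-f_\theta)f_\theta]$. Since $|Y|\le1$ and $|f_\theta|\le L$, the function $V_e$ is $3L^2$-Lipschitz for every value of the shift.

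Split $[0,1]^k$ into $m^k$ cubes of side $1/m$. In each cube that contains a parameter with $s(f_\theta)\ge\delta$, fix one such parameter $\theta_0$. By \eqref{eq:shift}, $V_e(\theta_0)$ is a constant plus $\int\xi^{(e)}f_{\theta_0}$, where $\xi^{(e)}$ is the shift of environment $e$. By \eqref{eq:coef}, one of the uniform coefficients enters this integral with a factor of absolute value at least $2\tau$. Hence
\[
\PP\big(|V_e(\theta_0)|\le3L^2/m\big)\le\frac{3L^2}{2\tau m},
\]
and these events are independent across $e$. A common zero of $V_1,\ldots,V_E$ in the cube forces all $E$ of them to occur.

The probability of a common zero with $s(f_\theta)\ge\delta$ is therefore at most $m^k\{3L^2/(2\tau m)\}^E$. This tends to zero as $m\to\infty$, because $E>k$. Take the union over $\delta=1,1/2,1/3,\ldots$ to conclude. \qed

\subsection{Proof of Theorem \ref{thm:pop}}

Put $f=g\circ\Phi$, $x=s(\Phi)\wedge1$ and $\tilde f(z)=f(z,0)$. Since $s(\Phi)\le L$ and $L\ge1$, we have $s(\Phi)\le Lx$. Hence
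\begin{equation}\label{eq:tilde}
\|f-\tilde f\|_\infty\le Lq\,s(\Phi)\le qL^2x .
\end{equation}
By \eqref{eq:model}, the residual $Y-m^*$ is orthogonal to every function of $Z$. So $\sJ(\Phi^*,g^*)=0$, and
\[
\sR(f)-\sR(m^*)=\|f-m^*\|^2-2\sum_{e=1}^2\E^{(e)}[(Y-m^*)(f-\tilde f)]\ \ge\ \|f-m^*\|^2-8qL^2x .
\]
Let $b=8qL^2+1$. Together with \eqref{eq:margin}, this gives
\[
\sQ_\gamma(\Phi,g)-\sQ_\gamma(\Phi^*,g^*)\ge\|f-m^*\|^2+x-(bx-\gamma c_*x^A).
\]
Put $x_0=\{b/(\gamma c_*)\}^{1/(A-1)}$. The last bracket is non-positive when $x\ge x_0$, and it is at most $bx_0$ otherwise. The claim follows with $C_1=b^{A/(A-1)}$. \qed

\subsection{Proof of Theorem \ref{thm:iv}}

The residual of $f$ is $Y-f(X)=\Phi_f(\varepsilon,X)$, where $\Phi_f(z,w)=z+f^*(w)-f(w)$. We have $s(\Phi_f)=0$ exactly when $f-f^*$ is constant.

Fix an integer $L$ and $\delta\in(0,1]$. Let $\cF$ consist of those $\Phi_f$ that have $s(\Phi_f)\ge\delta$ and whose derivatives up to order $\beta$ are bounded by $L$. Take $j$ large, and let $h,M,\tau$ be as in \eqref{eq:par}. Cover $\cF$ by $N(\tau/8)$ balls of radius $\tau/8$, and fix a member $\Phi_0$ of $\cF$ in each.

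Apply Lemma \ref{lem:ball} to $\Phi_0$ with $b_i=\E_0^{(2)}[\psi_i(\Phi_0)]-\E^{(1)}[\psi_i(\Phi_0)]$. The second density is now $p^{(2)}+\xi$, so
\[
b_i+\int\xi\,\psi_i(\Phi_0)=\E^{(2)}[\psi_i(\Phi_0)]-\E^{(1)}[\psi_i(\Phi_0)].
\]
With probability at least $1-N(\tau/8)2^{-M}$, every $\Phi_0$ has an index $i$ for which this difference exceeds $\tau$ in absolute value. Replacing $\Phi_0$ by another member of its ball changes the difference by at most $\tau/2$. On this event, no member of $\cF$ has the same law in both environments.

Finally, $\tau$ is of order $h^D$, so $\log N(\tau/8)=O(h^{-dD/\beta})=O(h^{-1/4})$. Since $M$ is of order $1/h$, the failure probability tends to zero as $j\to\infty$. Intersect over all $L$ and over $\delta=1,1/2,1/3,\ldots$. \qed

\section{Proofs for Non-asymptotic Results}\label{app:finite}

\subsection{Proof of Theorem \ref{thm:rate}}

Throughout, $C$ denotes a constant that depends only on $(d,r,\alpha,\sigma,\kappa,L,\vartheta)$. We work on the event \eqref{eq:margin}, which has probability at least $1-e^{-t}$, and we condition on the shift.

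\medskip\noindent\textsc{Step 1. Uniform deviations.}
The functions $\{Y-g(\Phi)\}^2$ and $\{Y-g(\Phi)\}\psi(\Phi)$ are bounded by $4$, and every $\Phi$ takes values in $[-L,L]^r$. Let $\eta_n=n^{-1/(r+2)}$. Take $\eta_n$-nets of $\cF$, $\cG$ and $\Psi$, with the last two restricted to this cube. They yield a $C\eta_n$-net of the functions above in the supremum norm. Its log cardinality is at most
\[
C\big(K\eta_n^{-1/(4D)}+\eta_n^{-r}\big)\le CK\eta_n^{-r}.
\]
Apply Hoeffding's inequality and a union bound. With probability at least $1-e^{-t}$, in both environments, all the sample means are within
\[
\Delta=C\Big(\eta_n+\sqrt{(K\eta_n^{-r}+t)/n}\Big)\le C\sqrt{K+t}\;n^{-1/(r+2)}
\]
of their expectations. On this event, $|\hat\sQ_\gamma-\sQ_\gamma|\le2(1+\gamma)\Delta$ uniformly over $\cF\times\cG$. Consequently,
\[
\sQ_\gamma(\hat\Phi,\hat g)-\sQ_\gamma(\Phi^*,g^*)\le4(1+\gamma)\Delta+1/n .
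\]

\medskip\noindent\textsc{Step 2. Error on the training environments.}
Put $\hat x=s(\hat\Phi)\wedge1$ and $\varepsilon_n=n^{-1/\{(r+2)A\}}$. By the choice of $\gamma$, we have $\gamma\ge1$ and
\[
\gamma\,n^{-1/(r+2)}=\gamma^{-1/(A-1)}=\varepsilon_n .
\]
Since $2D/(A-1)<1/5$, we also have $c_*^{-1/(A-1)}\le C(K^2+t)^{1/5}\le C\sqrt{K+t}$. Theorem \ref{thm:pop} and Step 1 now give
\begin{equation}\label{eq:train}
\|\hat f-m^*\|^2+\hat x\le C\sqrt{K+t}\;\varepsilon_n .
\end{equation}

\medskip\noindent\textsc{Step 3. Transfer to unseen environments.}
Let $\tilde f(z)=\hat f(z,0)$ and $\omega=\|\hat f-\tilde f\|_\infty$. Then $\omega\le2$, and $\omega\le qL^2\hat x$ by \eqref{eq:tilde}. For $\mu\in\mathcal{T}$, orthogonality of $Y-m^*$ to functions of $Z$ gives
\begin{align*}
\E_\mu[(Y-\hat f)^2]-\E_\mu[(Y-m^*)^2]
&=\E_\mu[(\hat f-m^*)^2]-2\E_\mu[(Y-m^*)(\hat f-\tilde f)]\\
&\le2\E_\mu[(\tilde f-m^*)^2]+2\omega^2+4\omega .
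\end{align*}
The function $\tilde f-m^*$ depends only on $Z$. The density of $Z$ under $\mu$ is at most $\kappa^2$ times its density in the first environment. Hence
\[
\E_\mu[(\tilde f-m^*)^2]\le\kappa^2\E^{(1)}[(\tilde f-m^*)^2]\le2\kappa^2\big(\|\hat f-m^*\|^2+\omega^2\big).
\]
Using $\omega^2\le2\omega$, we obtain
\[
\sR_{\mathtt{oos}}(\hat f)\le4\kappa^2\|\hat f-m^*\|^2+16\kappa^2qL^2\hat x .
\]
The theorem follows from \eqref{eq:train}. \qed

\end{document}
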